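\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{geometry}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\forb}{forb}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\sh}{sh}

\title{On the Maximum Size of Set Systems and Split Systems\\ with Forbidden Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every family of $n^{p-1+\eps}$ subsets of a large $n$-set has a $p$-dimensional trace of an explicit kind: a product of chains with a prescribed tight tree, some of whose vertex classes may be complemented. This gives an upper bound for arbitrary forbidden configurations in set systems and split systems. We deduce that the Anstee--Sali conjecture, although false in general, gives the correct exponent for every configuration with at most five rows, for every configuration of VC-dimension at most one, and whenever it predicts at most quadratic growth. None of these three thresholds can be raised.
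\end{abstract}

\section{Introduction}

The Erd\H{o}s--Stone theorem treats all forbidden graphs at once by identifying the subgraphs that are unavoidable at each density. We prove a result of this kind for traces of set systems. A \emph{configuration} is a nonempty $0/1$-matrix, possibly with repeated columns. A set system \emph{contains} $F$ if its incidence matrix, with one row per element and one column per set, has a submatrix equal to $F$ up to row and column permutations. For a finite nonempty family $\cF$ of configurations, $\forb(n,\cF)$ is the largest size of a set system on $n$ elements that contains no member of $\cF$.

Balogh and Bollob\'as~\cite{BB} showed that every sufficiently large set system contains a large identity matrix $I$, its complement $I^c$, or a triangular matrix $T$. Products of these matrices give the standard lower bounds. Call $\pi\in\{I,I^c,T\}^p$ a \emph{type}. For $v\in[t]^p$, define $A_\pi(v)\subseteq[p]\times[t]$ by
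\[
(i,a)\in A_\pi(v)\iff
\begin{cases}
a=v_i&\text{if }\pi_i=I,\\
a\ne v_i&\text{if }\pi_i=I^c,\\
a\le v_i&\text{if }\pi_i=T,
\end{cases}
\]
and put $P_\pi(V)=\{A_\pi(v):v\in V\}$. We call $P_\pi([t]^p)$ a \emph{full product}. Let $\chi(\cF)$ be the least $p\ge1$ such that, for every type of length $p$, some full product of that type contains a member of $\cF$. If $\chi(\cF)=1$, then $\forb(n,\cF)$ is bounded. Otherwise, a full product with one factor fewer gives
\begin{equation}\label{eq:lower}
\forb(n,\cF)=\Omega\bigl(n^{\chi(\cF)-1}\bigr).
\end{equation}

Anstee and Sali~\cite{AS} conjectured that \eqref{eq:lower} is sharp for every single configuration. This is known for configurations with at most three rows~\cite{AS} or two columns~\cite{AK}, for exponents close to the number of rows~\cite{AF}, and in individual cases such as those in~\cite{ARS,KLLW}; see the survey~\cite{Survey}. Anstee, Sali and Wu~\cite{ASW} recently disproved the conjecture. Full products are therefore not unavoidable, and one is led to ask which parts of them are.

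A finite nonempty set $H\subseteq\mathbb N^p$ is a \emph{tight tree} if its vectors can be listed so that each one after the first arises from an earlier one, its \emph{parent}, by changing one coordinate to a value not yet used in that coordinate. For $p=2$, these are the edge sets of ordinary trees, viewed as bipartite graphs. The tight tree has \emph{order $t$} if the set of values used in each coordinate is $[t]$. In this case, the \emph{tree product} $P_\pi[H]$ is $P_\pi(V)$, where $V$ consists of all vectors in $[t]^p$ that agree with some member of $H$ in every coordinate of type $I$ or $I^c$. Thus the chains vary freely, while the other coordinates follow the tree. Define $\chi^*(\cF)$ in the same way as $\chi(\cF)$, with tree products in place of full products. The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $H\subseteq[t]^p$ be a tight tree of order $t$, and let $\eps>0$. If $n$ is sufficiently large, then every set system on $n$ elements with at least $n^{p-1+\eps}$ members contains $P_\pi[H]$ for some type $\pi$. Consequently, for every $\cF$,
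\[
\forb(n,\cF)\le n^{\chi^*(\cF)-1+o(1)}.
\]
\end{theorem}

Together with \eqref{eq:lower}, this determines the exponent whenever $\chi=\chi^*$.

\begin{theorem}\label{thm:AS}
Suppose that $\chi(\cF)\ge2$. Then $\forb(n,\cF)=n^{\chi(\cF)-1+o(1)}$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item Every member of $\cF$ has VC-dimension at most one, that is, no two of its rows show all four patterns $00,01,10,11$.
\item $\cF$ consists of one configuration $F$, and $\chi(F)\le3$.
\item $\cF$ consists of one configuration with at most five rows.
\end{enumerate}
\end{theorem}

Part (i) covers all configurations with at most three distinct columns. By (ii), every single configuration satisfies $\forb(n,F)\le n^{2+o(1)}$ or $\forb(n,F)=\Omega(n^3)$. As far as we know, only special cases of each part were previously available. All three parts are best possible, because the construction of~\cite{ASW} includes a counterexample with six rows, four columns, VC-dimension two and $\chi=4$; we recall it in Section~\ref{sec:discussion}.

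At the first nontrivial growth rate, we obtain a complete characterization for all finite families.

\begin{theorem}\label{thm:linear}
If $\chi^*(\cF)\le2$, then $\forb(n,\cF)\le n^{1+o(1)}$. Otherwise, $\forb(n,\cF)=\Omega(n^{1+c})$ for some $c>0$.
\end{theorem}

The result closest in spirit to Theorem~\ref{thm:linear} that we know of is the almost linear bound on neighbourhood complexity in~\cite{DMMPT}, which has a different hypothesis, namely monadic dependence.

\subsection{Background from phylogenetics}

A \emph{split} is an unordered bipartition of a set of taxa. Methods for reconstructing phylogenetic networks lead to classes of split systems defined by forbidden restrictions, and the maximum size in such a class bounds the number of splits that the method can recover. Given finitely many forbidden split configurations, let $\cF$ consist of all matrices obtained from one of them by choosing one part of each split. The extremal function for split systems lies between $\forb(n,\cF)/2$ and $\forb(n,\cF)$, so Theorems~\ref{thm:main} and~\ref{thm:linear} apply to every such class.

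For the 2-weakly compatible split systems, which avoid $\{123|456,124|356,125|346,126|345\}$, Wu and Gr\"unewald~\cite{WG} obtained the bound $O(n^{5/2})$ by discharging. Wu~\cite{Wu} improved it to $n^2\exp(O((\log\log n)^2))$ by covering a split system with Hamming balls. He also identified the obstacle to extending this approach to arbitrary configurations: the sets in a small ball may vary on very many elements. In our proof, this situation is precisely what produces a tight tree, and its absence produces a full product.

Phylogenetic trees also enter the proof of Theorem~\ref{thm:AS}. An embedding in a full product can be turned into an embedding in a tree product whenever the factors of types $I$ and $I^c$, regarded as characters on the columns, have a perfect phylogeny.

\subsection{Notation and terminology}

We write $[t]=\{1,\ldots,t\}$ and $\#Y$ for the size of $Y$. All set systems are finite and are identified with their incidence matrices. Let $\cA$ be a set system on $X$, and let $S\subseteq X$. The \emph{trace} of a member $A$ on $S$ is $A\cap S$, and $\cA|_S$ is the system of these traces. An \emph{$S$-cell} is a maximal nonempty subsystem whose members have the same trace on $S$. We say that $S$ \emph{distinguishes} $\cA$ if all $S$-cells are singletons, and that $\cA$ \emph{shatters} $S$ if $\cA|_S=2^S$. An element $x$ \emph{crosses} $\cA$ if $\cA$ shatters $\{x\}$. The shattered sets form the system $\Sh(\cA)$, and their largest size is the VC-dimension.

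Given positive weights $w(x)$ on the elements, we put $w(e)=\prod_{x\in e}w(x)$ for a set $e$, and $w(\Gamma)=\sum_{e\in\Gamma}w(e)$ for a set system $\Gamma$.

\section{Preliminaries}

We use the Balogh--Bollob\'as theorem~\cite{BB} in the following form. The version for rows follows from the version for columns by transposition.

\begin{proposition}\label{prop:BB}
For every $t$, each $0/1$-matrix with sufficiently many distinct columns, or sufficiently many distinct rows, contains one of the $t\times t$ matrices $I$, $I^c$, $T$.
\end{proposition}

For $0<\theta\le1$, let
\[
\sh(\cA,\theta)=\sum_{e\in\Sh(\cA)}\theta^{\#e}.
\]
Pajor's form of the Sauer--Shelah lemma~\cite{Pajor} states that $\#\cA\le\#\Sh(\cA)$. If $\cA$ has VC-dimension at most $D$, it follows that
\begin{equation}\label{eq:pajor}
\#\cA\le\theta^{-D}\sh(\cA,\theta),
\end{equation}
and that $\#\cA\le(\#S+1)^D$ whenever $S$ distinguishes $\cA$.

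For $e\subseteq X\setminus S$, let $\partial_e(\cA,S)$ be the set system on $S$ formed by the traces of those $S$-cells that shatter $e$. When $e=\{x\}$ and $S=X\setminus\{x\}$, this is the set-system version of the system of $x$-pairs used in~\cite{WG}.

\begin{proposition}\label{prop:derivative}
If $w$ is a positive weight function with $w(x)\ge\theta$ for all $x\in S$, then
\[
\sum_{e\subseteq X\setminus S}w(e)\,\sh\bigl(\partial_e(\cA,S),\theta\bigr)\le w(\Sh(\cA)).
\]
\end{proposition}

\begin{proof}
If $\partial_e(\cA,S)$ shatters $f$, then $\cA$ shatters $e\cup f$: first choose a cell with the required trace on $f$, and then a member of that cell with the required trace on $e$. The union determines the pair $(e,f)$, and its weight is at least $w(e)\theta^{\#f}$.
\end{proof}

\section{Tree products in a set system}

This section proves a stronger form of Theorem~\ref{thm:main}, in which the size of the ground set does not appear. This is the form needed for induction on $p$.

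\begin{theorem}\label{thm:local}
Let $H\subseteq[t]^p$ be a tight tree of order $t$, and let $\beta,\eps>0$. For all sufficiently large real $K$, every nonempty set system $\cA$ with
\begin{equation}\label{eq:local}
K^{p-1+\eps}\sh(\cA,1/K)\le\#\cA\le K^\beta
\end{equation}
contains $P_\pi[H]$ for some type $\pi$.
\end{theorem}

We need three lemmas. The first finds a full product when cells are crossed by few elements. The second finds a tight tree in a hypergraph that is much heavier than its shadow. The third supplies a hierarchy of cells to which one of the first two can be applied.

The pigeonhole step in the first lemma is modelled on the argument of Marcus and Tardos~\cite{MT}.

\begin{lemma}\label{lem:product}
Given integers $d\ge0$ and $t,D\ge1$ and a real $\eta>0$, there is an integer $s\ge1$ such that the following holds for all sufficiently large $L$. Let $\cB$ be a set system on $X$ of VC-dimension at most $D$, and let $\emptyset=R_0\subseteq\cdots\subseteq R_s=X$. Suppose that
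\begin{enumerate}[label=(\roman*)]
\item for $i<j$, every $R_i$-cell is crossed by at most $L^{j-i+1}$ elements of $R_j$;
\item $\#\cB\ge L^{s(d+\eta)}$.
\end{enumerate}
Then $\cB$ contains a full product $P_\pi([t]^{d+1})$.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=0$, take $s=1$ and apply Proposition~\ref{prop:BB}. Let $d\ge1$. By the product Ramsey theorem, there is $q$ such that every $4$-colouring of $[q]^d$ has a monochromatic box $V_1\times\cdots\times V_d$ with all $\#V_i=t$. Let $r$ be the integer supplied by the lemma for $(d-1,q,D,\eta/2)$. We take $s$ to be a large multiple of $r$, and suppose that $\cB$ contains no product of the required kind.

Consider only the $R_i$-cells with $r\mid i$. The \emph{children} of such a cell are the $R_{i+r}$-cells inside it. By (i), a cell has at most $(L^{r+1}+1)^D\le L^\kappa$ children, where $\kappa=(r+2)D$. Starting from the cell $\cB$, choose for each cell $c$ an inclusion-minimal distinguishing set $E(c)$, in such a way that $E(c')\subseteq E(c)$ for every child $c'$ of $c$. By minimality, the elements of $E(c)$ cross $c$ and give distinct rows in its incidence matrix. In particular, $\#E(\cB)\le L^{s+1}$.

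Fix an $R_i$-cell $c$ with $i<s$. Call $z\in E(c)$ \emph{rich} if $z\in E(c')$ for at least $L^{r(d-1+\eta/2)}$ children $c'$. The traces of these children on $R_{i+r}\setminus R_i$ satisfy the induction hypothesis. Hence there is an array $(c_u:u\in[q]^d)$ of children, with $z\in E(c_u)$ for all $u$, whose traces on a subset of $R_{i+r}$ form a full product indexed by $u$. There are at most $L^{\kappa q^d}$ possible arrays.

We claim that fewer than $N$ rich elements share an array, for a constant $N=N(d,q,t)$. Otherwise, order $N$ such elements arbitrarily. They give distinct rows in every $c_u$. For each $u$ in turn, apply Proposition~\ref{prop:BB} and pass to the resulting subset of the elements. In the triangular case, apply the Erd\H{o}s--Szekeres monotone subsequence theorem as well. If $N$ is large, we are left with $z_1,\ldots,z_t$ such that the traces of each $c_u$ on these elements include all singletons, all complements of singletons, all nonempty initial segments, or all nonempty final segments. Here we use that each of the four properties passes to subsets. Colour $u$ accordingly and take a monochromatic box. The $z_j$ lie outside $R_{i+r}$, and the members of each $c_u$ agree on $R_{i+r}$. We have therefore obtained a full product with $d+1$ factors, a contradiction.

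It follows that rich elements account for at most $L^{\kappa'}$ pairs $(z,c')$ with $z\in E(c')$, where $\kappa'=\kappa q^d+\kappa+1$. Call $c$ \emph{large} if $\#E(c)\ge L^{\kappa'}$. For a large cell,
\[
\sum_{c'\text{ child of }c}\#E(c')\le2L^{r(d-1+\eta/2)}\,\#E(c).
\]
The parent of a large cell is large. Iterating at most $s/r$ times, we find that there are $O(L^{1+s(d+\eta/2)})$ large cells. The $R_s$-cells are not large, so every member of $\cB$ lies in a cell that is not large and is either $\cB$ itself or a child of a large cell. Such a cell has at most $(L^{\kappa'}+1)^D$ members. Thus
\[
\#\cB=O\bigl(L^{s(d+\eta/2)+1+\kappa+\kappa'D}\bigr).
\]
Neither $\kappa$ nor $\kappa'$ depends on $s$. Choosing $s\eta/2>1+\kappa+\kappa'D$ contradicts (ii) for large $L$.
\end{proof}

For a family $\Gamma$ of $b$-sets, let $\Gamma^-$ be its shadow, the family of all $(b-1)$-subsets of its members. The next proof uses a branching random walk, a device familiar from entropy proofs of Sidorenko's inequality for trees.

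\begin{lemma}\label{lem:tree}
For every tight tree $H\subseteq[t]^b$ of order $t$, there is a constant $M$ with the following property. Let $w\colon Y\to(0,\infty)$, let $O\subseteq Y$, and let $\Gamma$ be a nonempty family of $b$-subsets of $Y$. Suppose that every $e\in\Gamma$ is assigned a set $B_e$ with $e\subseteq B_e\subseteq Y$ and $\sum_{x\in B_e}w(x)\le Q$, and that
\[
w(\Gamma)\ge MQ\,w(\Gamma^-).
\]
Then there is an injection $\iota\colon[b]\times[t]\to Y$, with image $Z$, such that
\begin{enumerate}[label=(\roman*)]
\item for every $v\in H$, the set $e(v)=\{\iota(i,v_i):i\in[b]\}$ lies in $\Gamma$, and $B_{e(v)}\cap Z=e(v)$;
\item for every $i$, the set $\iota(\{i\}\times[t])$ is contained in $O$ or disjoint from $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write each $e\in\Gamma$ as a tuple, with the elements of $O$ first. By fixing $\#(e\cap O)$, we obtain a set $\Omega$ of tuples of weight at least $w(\Gamma)/(b+1)$. A \emph{line} in direction $i$ is a maximal nonempty set of tuples in $\Omega$ that agree outside coordinate $i$. Its \emph{length} is the sum of the weights of their $i$th entries. Repeatedly delete lines of length less than $\ell=MQ/(b+1)!$. Each $f\in\Gamma^-$ is the set of fixed entries of at most $b!$ deleted lines, each of weight less than $\ell w(f)$. The deleted weight is therefore less than $w(\Gamma)/(b+1)$. We may thus assume that $\Omega$ is nonempty and all its lines have length at least $\ell$.

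Let $\mu$ be the distribution on $\Omega$ proportional to weight. Assign a $\mu$-random tuple to the first vector of $H$. If a later vector differs from its parent in coordinate $i$, assign to it a random tuple from the line in direction $i$ through the tuple of its parent, with probability proportional to weight. Each of these transitions is reversible with respect to $\mu$. Hence the same joint distribution results if we start at any other vector and move outwards along the tree of parent relations.

The vectors with $i$th coordinate $a$ form a subtree in which no step has direction $i$. Their tuples have the same $i$th entry, which we call $\iota(i,a)$. Thus $e(v)\in\Gamma$ for all $v$, and (ii) holds. Suppose that $v_i\ne a$, and start the process at $v$. When it enters the subtree just described, it chooses $\iota(i,a)$ along a line of length at least $\ell$. Therefore
\[
\Pr\bigl[\iota(i,a)\in B_{e(v)}\bigr]\le Q/\ell=(b+1)!/M.
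\]
If $M>bt(b+1)!\,\#H$, there is an outcome in which none of these events occurs, and (i) follows.

Finally, let $(i,a)\ne(j,a')$, and choose $v\in H$ with $v_j=a'$. If $v_i=a$, the two images are different entries of one tuple. Otherwise, $B_{e(v)}$ contains $\iota(j,a')$ but not $\iota(i,a)$. Hence $\iota$ is injective.
\end{proof}

We next describe the hierarchy. Let $\cA$ be a set system on $X$ of VC-dimension at most $D$, let $K>1$, and let $h\colon X\to[0,1]$. For $\sigma\in[0,1]$, put
\[
S_\sigma=\{x:h(x)\le\sigma\},\qquad w_\sigma(x)=K^{\sigma-h(x)}.
\]
We abbreviate $S_\sigma$-cell to \emph{$\sigma$-cell}. The \emph{mass} of a $\sigma$-cell $c$ is $w_\sigma(\Sh(c))$, which is at least $1$. Let $N(\sigma)$ be the number of $\sigma$-cells, and let $W(\sigma)$ be their total mass. Then $N$ is nondecreasing, $N\le W$, and $W(1)=\#\cA$.

Let $\sigma<\tau$ and $L=K^{\tau-\sigma}$. In the following sums, $\cC$ ranges over the $\sigma$-cells and $e$ over the subsets of $X\setminus S_\tau$. By definition,
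\begin{equation}\label{eq:mass}
W(\tau)=\sum_{\cC,e}w_\tau(e)\,\#\partial_e(\cC,S_\tau).
\end{equation}
Since $w_\sigma(x)\ge1/L$ on $S_\tau$, Proposition~\ref{prop:derivative} gives
\begin{equation}\label{eq:coarse}
\sum_{\cC,e}L^{-\#e}w_\tau(e)\,\sh\bigl(\partial_e(\cC,S_\tau),1/L\bigr)\le W(\sigma).
\end{equation}
Only sets with $\#e\le D$ contribute. Thus \eqref{eq:pajor} yields
\begin{equation}\label{eq:lipschitz}
W(\tau)\le K^{2D(\tau-\sigma)}W(\sigma).
\end{equation}

We choose $h$ by random sampling, as in the construction of $\eps$-nets~\cite{HW}.

\begin{lemma}\label{lem:scales}
Fix $D$ and $\beta$, and let $K\to\infty$. Let $\cA$ be a nonempty set system of VC-dimension at most $D$, with both $\#\cA$ and $\sh(\cA,1/K)$ at most $K^\beta$. There are a function $h$ and a subsystem $\cA'$ of size at least $K^{-o(1)}\#\cA$ whose cells have the following properties, uniformly in $\sigma\in[0,1]$.
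\begin{enumerate}[label=(\roman*)]
\item $W(0)\le K^{o(1)}\sh(\cA,1/K)$.
\item If $A,B$ lie in one $\sigma$-cell, then $\sum_{x\in A\triangle B}w_\sigma(x)\le K^{o(1)}$.
\item Any two $\sigma$-cells have sizes within a factor $2$ and masses within a factor $K^{o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=\lceil\sqrt{\log K}\,\rceil$ and $G=\{0,1/m,\ldots,1\}$. Choose the values $h(x)\in G$ independently, with $\Pr[h(x)\le\sigma]=K^{\sigma-1}$ for $\sigma\in G$. Rounding $\sigma$ down to $G$ leaves the cells unchanged and changes each element weight by a factor at most $K^{1/m}=K^{o(1)}$. It therefore suffices to consider $\sigma\in G$.

Proposition~\ref{prop:derivative} and \eqref{eq:pajor}, with $S=S_0$ and $\theta=1$, give $W(0)\le w_0(\Sh(\cA))$. Since $\mathbb E\,w_0(x)\le(m+1)/K$, the right-hand side has expectation at most $(m+1)^D\sh(\cA,1/K)$. By Markov's inequality, (i) holds for $\cA$ with probability at least $1/2$.

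Put $\Lambda=\log^2K$. A binomial variable with mean $\lambda$ exceeds $2\lambda+\Lambda$ with probability at most $\exp(-\Lambda/3)$, and vanishes with probability at most $\exp(-\lambda)$. Apply this to $\#((A\triangle B)\cap S_\rho)$ for all $A,B\in\cA$ and $\rho\in G$. With probability $1-o(1)$, any $A,B$ that agree on some $S_\sigma$ satisfy $\#(A\triangle B)\le\Lambda K^{1-\sigma}$ and
\[
\#\bigl((A\triangle B)\cap S_\rho\bigr)\le3\Lambda K^{\rho-\sigma}\qquad(\rho>\sigma).
\]
The sum in (ii) is then at most $3m\Lambda$. Fix $h$ for which (i) and (ii) hold. Both properties pass to subsystems.

By (i) and \eqref{eq:lipschitz}, the sizes and masses of the cells of any subsystem lie in $[1,K^{O(1)}]$. For $\sigma=1,1-1/m,\ldots,0$ in turn, group the current $\sigma$-cells by the dyadic intervals containing their size and their mass, and keep only the group with the most sets. Each step loses a factor $O(\log^2K)$, so the total loss is $K^{o(1)}$. A later step either deletes a cell treated earlier or leaves it intact. This proves (iii).
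\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $p\ge1$, and assume that the theorem holds in all smaller positive dimensions. Suppose that it fails for $H,\beta,\eps$ along a sequence $K\to\infty$. The counterexamples have VC-dimension at most $D=pt$, since a system that shatters $pt$ elements contains every $P_\pi[H]$. Apply Lemma~\ref{lem:scales}; from now on, all cells are cells of $\cA'$. By part (iii) of that lemma, for $\sigma<\tau$,
\begin{equation}\label{eq:branch}
\text{every $\sigma$-cell contains between }\frac{N(\tau)}{4N(\sigma)}\text{ and }\frac{4N(\tau)}{N(\sigma)}\text{ $\tau$-cells.}
\end{equation}

The functions $\log_KN(\sigma)$ and $2D\sigma-\log_KW(\sigma)$ are uniformly bounded and nondecreasing, by \eqref{eq:lipschitz}. By Helly's selection theorem, we may pass to a subsequence along which
\[
\log_KN(\sigma)\to\psi(\sigma),\qquad\log_KW(\sigma)\to\phi(\sigma)
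\]
for every $\sigma\in[0,1]$. We have $0\le\psi\le\phi$. By Lebesgue's theorem on monotone functions, both limits are differentiable almost everywhere. Since $2D\sigma-\phi(\sigma)$ is nondecreasing, the same theorem gives
\[
\int_0^1\phi'(\sigma)\,d\sigma\ge\phi(1)-\phi(0)\ge p-1+\eps,
\]
where the last step uses \eqref{eq:local} and Lemma~\ref{lem:scales}(i). Fix $\tau\in(0,1)$ at which both functions are differentiable and $\phi'(\tau)=p-1+3\eta$ for some $\eta>0$.

\medskip
\noindent\emph{Case 1: $\phi(\tau)=\psi(\tau)$.}
The function $\phi-\psi$ has a minimum at $\tau$, so $\psi'(\tau)=\phi'(\tau)$. Let $s$ be given by Lemma~\ref{lem:product} for $(p-1,t,D,\eta)$. For a sufficiently small fixed $\delta>0$, the points $\sigma_i=\tau+i\delta$, $0\le i\le s$, lie in $(0,1)$ and satisfy
\[
\phi(\sigma_i)-\psi(\sigma_i)<\delta/2,\qquad
\psi(\sigma_s)-\psi(\tau)>s\delta(p-1+2\eta).
\]
Put $L=K^\delta$ and $R_i=S_{\sigma_i}\setminus S_\tau$, and let $\cB$ be the restriction of any $\tau$-cell to $R_s$. For large $K$, \eqref{eq:branch} gives $\#\cB\ge L^{s(p-1+\eta)}$. By Lemma~\ref{lem:scales}(iii), every $\sigma_i$-cell has mass at most $K^{o(1)}W(\sigma_i)/N(\sigma_i)\le L$. An element of $R_j$ that crosses the cell contributes at least $L^{i-j}$ to its mass, so there are at most $L^{j-i+1}$ such elements. Lemma~\ref{lem:product} now gives a full product $P_\pi([t]^p)$. This contains $P_\pi[H]$, a contradiction.

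\medskip
\noindent\emph{Case 2: $\phi(\tau)>\psi(\tau)$.}
Write $W(\tau)=W_0+\cdots+W_D$, where $W_j$ is the contribution of shattered $j$-sets. Pass to a subsequence along which every $\log_K(1+W_j)$ converges. The largest limit is $\phi(\tau)$; let $b$ be the least index attaining it. Since $W_0=N(\tau)$, we have $b\ge1$. There is thus a fixed $\gamma>0$ such that, for large $K$,
\begin{equation}\label{eq:gap}
W_b=K^{\phi(\tau)+o(1)},\qquad W_{b-1}\le K^{-\gamma}W_b.
\end{equation}
Put $\kappa=\psi'(\tau)+1$. Choose a fixed $\delta>0$ so small that $\sigma=\tau-\delta$ is positive and
\begin{equation}\label{eq:delta}
\phi(\tau)-\phi(\sigma)>(p-1+2\eta)\delta,\quad
\psi(\tau)-\psi(\sigma)<\kappa\delta,\quad
(\kappa t^p+\kappa+3)\delta<\gamma.
\end{equation}
Let $L=K^\delta$. By \eqref{eq:branch}, every $\sigma$-cell contains at most $L^\kappa$ $\tau$-cells.

If $b<p$, let $H'$ and $H''$ be the projections of $H$ to its first $p-b$ and last $b$ coordinates. Both are tight trees of order $t$. If $b\ge p$, let $H''\subseteq[t]^b$ be a tight tree of order $t$ containing $H\times\{1\}^{b-p}$. A \emph{frame} is a nonempty set of at most $t^p$ $\tau$-cells inside one $\sigma$-cell. When $b<p$, we also require that their traces on $S_\tau$ contain $P_{\pi'}[H']$ for some type $\pi'$. For a frame $\Phi$, let $\Gamma_\Phi$ be the family of $b$-sets shattered by every cell of $\Phi$. We shall find a frame to which Lemma~\ref{lem:tree} applies.

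Call a pair $(\cC,e)$ with $\#e=b$ \emph{good} if $e\in\Gamma_\Phi$ for some frame $\Phi$ inside the $\sigma$-cell $\cC$. If the pair is not good, then
\[
\#\partial_e(\cC,S_\tau)\le L^{p-b-1+\eta}\sh\bigl(\partial_e(\cC,S_\tau),1/L\bigr).
\]
Indeed, for $b\ge p$ this system is empty. For $b<p$, it has at most $L^\kappa$ members and contains no $P_{\pi'}[H']$, so the inequality is the induction hypothesis for $H',\kappa,\eta$, with $L$ in place of $K$. By \eqref{eq:mass} and \eqref{eq:coarse}, the pairs that are not good contribute at most $L^{p-1+\eta}W(\sigma)$ to $W_b$. This is $o(W_b)$ by \eqref{eq:gap} and \eqref{eq:delta}. A good pair contributes at most $L^\kappa w_\tau(e)$, and hence
\[
\sum_\Phi w_\tau(\Gamma_\Phi)\ge\frac{W_b}{2L^\kappa}.
\]
On the other hand, every cell of $\Phi$ shatters every member of $\Gamma_\Phi^-$, and a cell belongs to at most $L^{\kappa t^p}$ frames. Therefore
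\[
\sum_\Phi w_\tau(\Gamma_\Phi^-)\le L^{\kappa t^p}W_{b-1}.
\]
By \eqref{eq:gap} and \eqref{eq:delta}, some frame $\Phi$ has $\Gamma_\Phi\ne\emptyset$ and
\[
w_\tau(\Gamma_\Phi)\ge\tfrac12L^3\,w_\tau(\Gamma_\Phi^-).
\]

Fix a member $A_0$ of the $\sigma$-cell containing the cells of $\Phi$. For $c\in\Phi$ and $e\in\Gamma_\Phi$, choose $A_{c,e}\in c$ with $e\subseteq A_{c,e}\triangle A_0$, which is possible because $c$ shatters $e$. Put
\[
Y=X\setminus S_\tau,\qquad B_e=Y\cap\bigcup_{c\in\Phi}(A_{c,e}\triangle A_0).
\]
Since $w_\tau(x)=Lw_\sigma(x)$, Lemma~\ref{lem:scales}(ii) gives $\sum_{x\in B_e}w_\tau(x)\le t^pLK^{o(1)}\le L^2$. For large $K$, we may apply Lemma~\ref{lem:tree} to $H''$ and $\Gamma_\Phi$, with $w=w_\tau$, $Q=L^2$ and $O=A_0\cap Y$. It yields $\iota$ and $Z$ such that
\[
(A_{c,e(v)}\triangle A_0)\cap Z=e(v)\qquad(c\in\Phi,\ v\in H'').
\]
Set $\pi''_i=I^c$ if $\iota(\{i\}\times[t])\subseteq A_0$, and $\pi''_i=I$ otherwise. Then the trace of $A_{c,e(v)}$ on $Z$ is $\iota(A_{\pi''}(v))$, whereas its trace on $S_\tau$ is that of $c$.

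If $b\ge p$, the first $p$ coordinates already give a tree product on $H$. If $b<p$, we have found every union of a member of $P_{\pi'}[H']$ and a member of $P_{\pi''}(H'')$, on disjoint ground sets. Since $H\subseteq H'\times H''$, these unions include $P_{(\pi',\pi'')}[H]$. Either conclusion is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}--\ref{thm:linear}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pass to a subsystem $\cA$ of size $\lceil n^{p-1+\eps}\rceil$. We have $\sh(\cA,1/n)\le(1+1/n)^n<3$. The first assertion follows from Theorem~\ref{thm:local} with $K=n$, $\beta=p+\eps$, and $\eps/2$ in place of $\eps$.

For the second, let $p=\chi^*(\cF)$. For each type $\pi$, choose a tight tree $H_\pi$ such that $P_\pi[H_\pi]$ contains a member of $\cF$. Translate these trees onto consecutive disjoint ranges of values, and join each to the next by changing one coordinate at a time. The result is a tight tree $H$ such that $P_\pi[H]$ contains $P_\pi[H_\pi]$ for every $\pi$. Now apply the first assertion.
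\end{proof}

To compare $\chi$ with $\chi^*$, we describe embeddings in terms of rows. Fix a configuration $F$ and a type $\pi$ of length $p$, and partition the rows into possibly empty classes $U_1,\ldots,U_p$. The \emph{support} of a row in $U_i$ is the set of columns where it has a $1$ if $\pi_i=I$, and the set where it has a $0$ if $\pi_i=I^c$. Repeated columns count as different objects. We call the partition an \emph{assignment} if
\begin{enumerate}[label=(\alph*)]
\item every class of type $T$ is a chain in the entrywise order;
\item in every other class, the supports are pairwise disjoint;
\item if no class has type $T$, then for each repeated column there is a class none of whose supports contains it.
\end{enumerate}
A copy of $F$ in a full product of type $\pi$ gives an assignment. For (c), note that a column lying in a support from every class determines its vector $v$, and so cannot be repeated.

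An assignment is \emph{convex} if the columns can be placed at distinct leaves of a tree so that, within each class of type $I$ or $I^c$, the supports span pairwise vertex-disjoint subtrees. This is the perfect phylogeny condition. We call a class of type $I$ or $I^c$ \emph{big} if at least two of its rows have nonempty support.

\begin{lemma}\label{lem:convex}
If $F$ has a convex assignment of type $\pi$, then some tree product of type $\pi$ contains $F$. Moreover, an assignment is convex in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $F$ has VC-dimension at most one.
\item There are at most two big classes, and the intersection graph of the supports of their rows is a forest.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta$ be a tree witnessing convexity. For a class $U_i$ of type $I$ or $I^c$, give its rows distinct positive integer values. At a vertex $u$ of $\Theta$, let $v_i(u)$ be the value of the row whose subtree contains $u$. If there is no such row, use a new value, different for each $u$. Set the coordinates of type $T$ equal to $1$ for now. In each coordinate, every value that occurs occupies a subtree. Moving outwards from a root and changing one coordinate at a time therefore places all the vectors $v(u)$ in a tight tree. It extends to a tight tree $H$ of any sufficiently large order.

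For a class $U_i$ of type $T$, choose distinct positive integers $a_r$ for its rows, and reassign distinct values $v_i(f)$ to the columns, so that $F_{r,f}=1$ exactly when $a_r\le v_i(f)$. The sets $A_\pi(v(f))$ belong to $P_\pi[H]$ and have the required entries. Repeated columns receive different vectors, either through a coordinate of type $T$ or by (c). Thus $P_\pi[H]$ contains $F$.

In case (i), the nonconstant rows define pairwise compatible splits of the set of columns. By Buneman's theorem~\cite{Buneman}, there is a tree with the columns as leaves in which each of these splits is induced by an edge. If two supports are nonempty and disjoint, the edge belonging to either row separates their subtrees.

In case (ii), only the big classes impose a condition. Subdivide each edge of the forest once. A column lies in at most two of the relevant supports. Attach it as a leaf to the vertex subdividing $rr'$ if it lies in the supports of $r$ and $r'$, to $r$ if it lies only in the support of $r$, and to a new vertex otherwise. Join the components into a tree by edges that avoid the columns. Rows of one class are not adjacent in the forest, so their supports span disjoint subtrees.
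\end{proof}

Using one class for each row and one empty class shows, in particular, that $\chi^*$ is always finite.

\begin{proof}[Proof of Theorem~\ref{thm:AS}]
Let $p=\chi(\cF)$, and fix a type $\pi$ of length $p$. Some $F\in\cF$ has an assignment of this type. By \eqref{eq:lower}, Theorem~\ref{thm:main} and Lemma~\ref{lem:convex}, it suffices to find a convex one. Part (i) follows at once from Lemma~\ref{lem:convex}(i).

For the other parts, we use the following observation. Suppose that rows $a,c$ of one big class and rows $b,d$ of another form a four-cycle in the intersection graph. On four columns witnessing its edges, either of $a,c$ together with either of $b,d$ shows all four patterns. The rows $a,c$ are incomparable, as are $b,d$. Hence the four rows are pairwise incomparable.

For (ii), $F$ lies in full products of all types of length three. The types $(I,I,I)$ and $(I^c,I^c,I^c)$ show that each column has at most three ones and at most three zeros. Thus $F$ has at most six rows. If it has six, every column has exactly three ones. In an assignment of type $(I,I,T)$, every column then has a one in the chain, so the largest row of the chain is constant. In all cases, $F$ has at most five nonconstant rows.

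In a big class, rows with nonempty support are nonconstant. There are therefore at most two big classes, and any cycle in their bipartite intersection graph has length four. Such a cycle would give four pairwise incomparable rows, contrary to the existence of an assignment of type $(T,T,T)$. Lemma~\ref{lem:convex}(ii) completes this case.

For (iii), we may assume that $p\ge4$ and that Lemma~\ref{lem:convex}(ii) does not apply. There are then two big classes containing a four-cycle, say $U_1=\{a,c\}$ and $U_2\supseteq\{b,d\}$. We construct an assignment with only one big class. At most three classes are nonempty, so we can move $c$ to an empty class. Condition (c) holds if some class has type $T$ or if an empty class remains. We are left with the case in which $p=4$, no class has type $T$, and the original classes are
\[
U_1=\{a,c\},\quad U_2=\{b,d\},\quad U_3=\{z\},\quad U_4=\emptyset.
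\]
If $\pi_3$ or $\pi_4$ equals $\pi_1$, put $c$ alone in that class and $z$ in the other one. The supports of $a$ and $c$ remain disjoint, which ensures (c). The same argument works with $\pi_2$ in place of $\pi_1$.

Up to complementation, only $\pi=(I,I,I^c,I^c)$ remains. Since $F$ has five rows and an assignment of type $(I^c,I^c,I^c,I^c)$, two rows $r,r'$ have no common zero. By the observation, $\{r,r'\}$ does not meet both $U_1$ and $U_2$; say it misses $U_1$. Keep $U_1$, put $r$ and $r'$ separately in the two classes of type $I^c$, and put the remaining row in the second class. The supports of $r$ and $r'$ are disjoint, so (c) holds again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The first assertion is contained in Theorem~\ref{thm:main}. Suppose that $\chi^*(\cF)>2$, and choose a type $\pi$ of length two whose tree products all avoid $\cF$. If $T$ occurs in $\pi$, these are full products, and $\forb(n,\cF)=\Omega(n^2)$.

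Otherwise, let $\ell$ be the largest number of columns in a member of $\cF$, and let $t=\lfloor n/2\rfloor$. The standard deletion method gives a bipartite graph $V\subseteq[t]^2$ with $\Omega(t^{1+c})$ edges and no cycle of length at most $\ell$, where $c=c(\ell)>0$. Any set of at most $\ell$ of its edges is a forest, and so lies in a spanning tree $H$ of $K_{t,t}$. A member of $\cF$ contained in $P_\pi(V)$ would thus be contained in some $P_\pi[H]$. Hence $P_\pi(V)$ avoids $\cF$.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

Theorem~\ref{thm:main} reduces upper bounds of this kind to a finite check. For 2-weak compatibility, the parts $123,124,125,126$ have the assignment $\{3,4,5,6\},\{1\},\{2\}$ for every type of length three beginning with $I$. It has one big class and is therefore convex. Permutation and complementation cover all other types except $(T,T,T)$. For that type, choose the parts $123,124,346,345$, whose rows form the chains $\{1,2\},\{3,5\},\{4,6\}$. Hence $\chi^*\le3$, which recovers the exponent $2$ of~\cite{Wu}, although not its explicit error term.

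The thresholds in Theorem~\ref{thm:AS} are sharp because of the extension
\[
F=\{xyab,\ xybc,\ xycd,\ xyda\}
\]
of the four-cycle, from~\cite{ASW}. It has six rows, four columns and VC-dimension two. It lies in a full product of every type of length four. If $T$ occurs, put $a,b,c,d$ in separate factors and add $x,y$ to a chain; otherwise, use $\{a,c\},\{b,d\},\{x\},\{y\}$. Since type $(I,I,I)$ avoids it, $\chi(F)=4$. However, choose each $4$-set independently with probability $\lambda n^{-2/3}$, for a small constant $\lambda$, and delete one set from every copy of $F$. This gives $\forb(n,F)=\Omega(n^{10/3})$.

The factor $n^\eps$ in Theorem~\ref{thm:main} cannot be replaced by a constant, even for $p=2$. By a result of F\"uredi and Hajnal~\cite{FH} on Davenport--Schinzel matrices, there are sets $V\subseteq[s]^2$ with $\#V/s\to\infty$ that have no points $(a_1,y),(a_2,y'),(a_3,y),(a_4,y')$ with $a_1<a_2<a_3<a_4$ and $y<y'$. The rows of $P_{(T,I)}(V)$ split into a chain and a set of rows no two of which have a common one. If $H$ is a long path, the only tree products on $H$ whose rows split in this way have type $(T,I)$ or $(I,T)$. A copy of either would give the excluded alternation.

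Our proof gives no explicit estimate for the term $o(1)$, and Theorem~\ref{thm:AS} determines exponents rather than exact orders of magnitude. The alternation just described involves a configuration of VC-dimension two, which suggests that the loss can be removed in part (i).

\begin{conjecture}
If every member of $\cF$ has VC-dimension at most one, then $\forb(n,\cF)=O(n^{\chi(\cF)-1})$.
\end{conjecture}

When $\chi(F)<\chi^*(F)$, our bounds leave the exponent undetermined. Anstee, Sali and Wu~\cite{ASW} conjecture that the order of magnitude is always attained by subsystems of full products of a fixed type. Theorem~\ref{thm:main} confirms this up to a factor $n^{o(1)}$ whenever $\chi(F)=\chi^*(F)$. The general case remains open.

\begin{thebibliography}{99}

\bibitem{AF} R.~P. Anstee and B. Fleming, Two refinements of the bound of Sauer, Perles and Shelah, and of Vapnik and Chervonenkis, \emph{Discrete Math.} 310 (2010), 3318--3323.

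\bibitem{AK} R.~P. Anstee and P. Keevash, Pairwise intersections and forbidden configurations, \emph{European J. Combin.} 27 (2006), 1235--1248.

\bibitem{ARS} R.~P. Anstee, M. Raggi and A. Sali, Evidence for a forbidden configuration conjecture: one more case solved, \emph{Discrete Math.} 312 (2012).

\bibitem{AS} R.~P. Anstee and A. Sali, Small forbidden configurations IV: the 3 rowed case, \emph{Combinatorica} 25 (2005), 503--518.

\bibitem{Survey} R.~P. Anstee and A. Sali, A survey of forbidden configuration results, \emph{Electron. J. Combin.}, Dynamic Survey DS20, version 2.

\bibitem{ASW} R.~P. Anstee, A. Sali and P. Wu, Forbidding $r$-extension of $C_4$ -- a counterexample of the Anstee--Sali conjecture, arXiv:2608.07646 (2026).

\bibitem{BB} J. Balogh and B. Bollob\'as, Unavoidable traces of set systems, \emph{Combinatorica} 25 (2005), 633--643.

\bibitem{Buneman} P. Buneman, The recovery of trees from measures of dissimilarity, in \emph{Mathematics in the Archaeological and Historical Sciences}, Edinburgh University Press, 1971, 387--395.

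\bibitem{DMMPT} J. Dreier, N. M\"ahlmann, R. McCarty, M. Pilipczuk and S. Toru\'nczyk, Neighborhood complexity and radius-1 merge-width in monadically dependent graph classes, arXiv:2607.10941 (2026).

\bibitem{FH} Z. F\"uredi and P. Hajnal, Davenport--Schinzel theory of matrices, \emph{Discrete Math.} 103 (1992), 233--251.

\bibitem{HW} D. Haussler and E. Welzl, $\eps$-nets and simplex range queries, \emph{Discrete Comput. Geom.} 2 (1987), 127--151.

\bibitem{KLLW} P. Keevash, I. Leader, J. Long and A.~Z. Wagner, The extremal number of Venn diagrams, arXiv:1911.00487 (2019).

\bibitem{MT} A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} 107 (2004), 153--160.

\bibitem{Pajor} A. Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Hermann, Paris, 1985.

\bibitem{Wu} P. Wu, A near-quadratic upper bound for 2-weakly compatible split systems, arXiv:2612.01710 (2026).

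\bibitem{WG} P. Wu and S. Gr\"unewald, On the maximum size of 2-weakly compatible split systems, arXiv:2608.23275 (2026).

\end{thebibliography}

\end{document}
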